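\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Simplex junctions and symmetry breaking of immiscible multi-component Bose-Einstein condensates in a harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the shape of the ground states of $k$ identical immiscible condensates in a harmonic trap, in the Thomas-Fermi regime. In an isotropic trap in $\R^n$, for every $n\geq2$ and every $k\leq n+1$, the components converge to the $k$ cones of a regular simplex centered in the trap. Three components meet at angles of $120$ degrees, and four components in space form a tetrahedral junction. The same holds in an anisotropic trap whose lowest frequency has multiplicity at least $k-1$. The main step is a sharp multi-bubble inequality in the ball, with its cases of equality, for the volume density $1-|x|^2$ and the perimeter density $(1-|x|^2)^{3/2}$.
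\end{abstract}

\section{Introduction}
\label{intro}

A mixture of $k$ Bose-Einstein condensates (BECs) in $\R^n$, $n\geq2$, is represented by a vector of wave functions $u=(u_1,\dots,u_k)$. When all the components play the same role, its Gross-Pitaevskii energy is
\[
\E_{g,g_{12}}(u)=\frac12\int_{\R^n}\sum_{i}\Big\{|\nabla u_i|^2+V|u_i|^2+\frac12 g|u_i|^4\Big\}+g_{12}\sum_{i<j}|u_i|^2|u_j|^2 .
\]
The constant $g>0$ measures the repulsion inside a component and $g_{12}$ the repulsion between two components. We consider immiscible mixtures, for which
\[
\beta=g_{12}/g\in(1,\infty].
\]
When $\beta=\infty$, the last term of the energy is replaced by the constraints $u_iu_j=0$, $i\neq j$. The trap is harmonic. After a choice of the unit of length,
\[
V(x)=|\omega x|^2,\qquad \omega=\mathrm{diag}(\omega_1,\dots,\omega_n),\qquad 1=\omega_1=\dots=\omega_d<\omega_{d+1}\leq\dots\leq\omega_n .
\]
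Thus $\R^d\subset\R^n$ is the space of the directions of weakest confinement, and $d=n$ for an isotropic trap. A ground state is a minimizer of $\E_{g,g_{12}}$ among the functions of finite energy with $\|u_i\|_{L^2(\R^n)}=1$ for all $i$. Ground states exist by the direct method.

Immiscible condensates separate in space, as seen in the experiments \cite{Hall,Papp}. The resulting pattern need not have the symmetry of the trap, see \cite{AC} for a physical argument and \cite{MA} for simulations. The mathematical problem is to identify this pattern.

For two components in the plane, Royo-Letelier \cite{RL} solved it in the limit $g\to0$, $g_{12}\to\infty$, where the components fill two half-planes. The opposite limit $g\to\infty$ is the Thomas-Fermi regime, which describes condensates with many atoms. For two components in the plane, Aftalion and Royo-Letelier \cite{AR} and Goldman and Royo-Letelier \cite{GR} reduced it to a weighted isoperimetric problem, and showed that the radial configurations are not optimal. Unequal couplings are studied by Goldman and Merlet in \cite{GM}.

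In this paper we solve the Thomas-Fermi problem for any number of components in the range
\begin{equation}\label{range}
2\leq k\leq d+1 .
\end{equation}
Our main interest is in $k\geq3$, where the interfaces may meet along junctions. We know of no earlier identification of the ground states in this case.

The argument has two parts. The first reduces the problem to one about partitions of a ball, and the second solves the latter. Let $B$ be the open unit ball of $\R^n$, and set
\[
\rho(x)=1-|x|^2,\qquad Z_s=\int_B\rho^s=\frac{\pi^{n/2}\,\Gamma(s+1)}{\Gamma(n/2+s+1)} .
\]
In particular $Z_2/Z_1=4/(n+4)$. We define the radius $R$ of the cloud, a small parameter $\eps$ and the rescaled moduli $w=(w_1,\dots,w_k)$ by
\begin{equation}\label{scaling}
R^{n+2}=\frac{kg\det\omega}{Z_1},\qquad \eps=R^{-2},\qquad |u_i(x)|=\frac R{\sqrt g}\,w_i\Big(\frac{\omega x}R\Big).
\end{equation}
The constraints become $\int w_i^2=Z_1/k$. Passing to the moduli does not increase the energy, and for nonnegative $u_i$ we find by completing a square
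\begin{equation}\label{split}
\E_{g,g_{12}}(u)=\frac{k(n+2)}{2(n+4)}R^2+\frac k{2Z_1}\F_{\eps,\beta}(w),
\end{equation}
\[
\F_{\eps,\beta}(w)=\int_{\R^n}\eps|\omega\nabla w|^2+\frac1\eps\Big\{\frac12(|w|^2-\rho^+)^2+\rho^-|w|^2+(\beta-1)\sum_{i<j}w_i^2w_j^2\Big\}.
\]

By a partition we mean a decomposition $\Omega=(\Omega_1,\dots,\Omega_k)$ of $B$, up to null sets, into sets of locally finite perimeter in $B$. It is \emph{balanced} if $\int_{\Omega_i}\rho=Z_1/k$ for all $i$. We write $\Sigma_{ij}=\partial^*\Omega_i\cap\partial^*\Omega_j\cap B$ for its interfaces, $\Sigma$ for their union and $\nu$ for a unit normal to $\Sigma$. We set
\[
P(\Omega)=\int_\Sigma\rho^{3/2}\,d\Hn,\qquad P_\omega(\Omega)=\int_\Sigma\rho^{3/2}|\omega\nu|\,d\Hn .
\]
If $a_1,\dots,a_k$ are the vertices of a regular simplex centered at $0$, the associated \emph{simplex partition} $S$ is
\begin{equation}\label{simplex}
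S_i=\{x\in B\,;\ x\cdot a_i>x\cdot a_j\ \text{ for all } j\neq i\}.
\end{equation}
It is balanced by symmetry. Finally, $\sigma_\beta>0$ denotes the one-dimensional surface tension, defined in (\ref{sigma}) below. The reduction reads as follows.

\medskip\noindent\textbf{Theorem A.} \textit{Assume (\ref{range}). Let $u^m$ be ground states with $g^m\to\infty$ and $\beta^m\to\beta\in(1,\infty]$, and let $\eps^m$, $w^m$ be given by (\ref{scaling}). There is a balanced partition $\Omega$ such that, along a subsequence,}
\begin{description}
\item[(i)] \textit{$w_i^m\to\sqrt\rho\,\one_{\Omega_i}$ in $L^2(\R^n)$ for every $i$;}
\item[(ii)] \textit{if $S$ is a simplex partition, then}
\[
\sigma_\beta P_\omega(\Omega)\leq\liminf_m\F_{\eps^m,\beta^m}(w^m)\leq\limsup_m\F_{\eps^m,\beta^m}(w^m)\leq\sigma_\beta P(S).
\]
\end{description}

This is a $k$-component version of a part of the results of \cite{AR,GR}. It follows from the standard methods for multi-well energies, see Baldo \cite{Ba}. The main result of the paper identifies the limit.

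\medskip\noindent\textbf{Theorem B.} \textit{Under the assumptions of Theorem A, there is a simplex partition $S$ with vertices in $\R^d$ such that, along a subsequence,}
\[
w_i^m\to\sqrt\rho\,\one_{S_i}\quad\text{in }L^2(\R^n),\qquad i=1,\dots,k .
\]
\textit{Moreover, as $g\to\infty$ and $g_{12}/g\to\beta$,}
\begin{equation}\label{expansion}
\min\E_{g,g_{12}}=\frac{k(n+2)}{2(n+4)}R^2+\frac{3\sqrt\pi}8\,k\,b(k)\,\sigma_\beta+o(1),
\end{equation}
\textit{where $b(k)$ is the expected maximum of $k$ independent standard Gaussian variables.}

\medskip
Thus three components in an isotropic planar trap fill three sectors of $120$ degrees. In an axially symmetric oblate trap in $\R^3$ they fill three such wedges around the axis. Four components in an isotropic trap in $\R^3$ fill the cones over the faces of a regular tetrahedron. The shape does not depend on $\beta$. We obtain the following symmetry breaking statement.

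\medskip\noindent\textbf{Corollary 1.1.} \textit{Let $V=|x|^2$, $2\leq k\leq n+1$ and $\beta_0>1$. There is $G>0$ such that, if $g\geq G$ and $g_{12}\geq\beta_0g$, no component of a ground state has a radial modulus. If $k=n+1$, then no nontrivial one-parameter group of rotations leaves all the moduli invariant.}

\medskip
Theorem B rests on the following isoperimetric inequality, whose constants do not depend on the dimension.

\medskip\noindent\textbf{Theorem C.} \textit{Let $n\geq2$ and $2\leq k\leq n+1$. Then} \textbf{(i)} \textit{every balanced partition satisfies}
\begin{equation}\label{main}
P(\Omega)\ \geq\ \frac{3\sqrt\pi}4\,b(k)\int_B\rho\ +\ \frac1{50}\int_\Sigma(x\cdot\nu)^2\rho^{3/2}\,d\Hn ,
\end{equation}
\textit{and} \textbf{(ii)} \textit{the balanced partitions with $P(\Omega)=\frac{3\sqrt\pi}4b(k)\int_B\rho$ are exactly the simplex partitions.}

\medskip
For $k=2,3,4$ the constant $\frac{3\sqrt\pi}4b(k)$ equals $\frac34$, $\frac98$ and $\frac9{4\pi}\arccos(-\frac13)$. The competitors are not assumed to be connected, smooth or symmetric.

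Theorem C is a multi-bubble theorem. Milman and Neeman solved the multi-bubble problem for the Gaussian measure in \cite{MN1}, and their theorem is the one deep result that we use. On the sphere and in Euclidean space they treated a small number of bubbles in \cite{MN2}. The general case is the subject of the recent preprints \cite{Wa,P1,P2}, and comparison theorems under a lower bound on the curvature are given in \cite{P3}. In these results, volume and perimeter are weighted by the same density. In a trap they are not: the mass is weighted by $\rho$ and the interfaces by $\rho^{3/2}$.

This difference is the main difficulty. Symmetrization, which is used in \cite{RL}, does not keep three sets disjoint. The method of \cite{MN1} compares the isoperimetric profile with that of a family of minimizers known explicitly for all masses, and we have no such family. We use instead a comparison with Gaussian space that does not preserve the masses, and we show that the error is smaller than the perimeter saved.

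For weak interactions the corresponding question is a spectral partition problem. In that setting, Sundqvist \cite{Su} proved that three equal sectors minimize the largest of the three ground state energies of the planar harmonic oscillator. He uses a radial transplantation that matches angular energies rather than areas. Our comparison shares this feature, since it matches the cost of conical interfaces rather than masses.

\medskip\noindent\textbf{Sketch of proofs}

\medskip
Section \ref{sharp} contains the proof of Theorem A.

In Section \ref{gauss} we derive from the theorem of Milman and Neeman an explicit lower bound for the perimeter of a Gaussian partition with measures $1/k+\delta_i$. The loss with respect to equal measures is at most a constant times $(k-1)|\delta|^2/b(k)$, for all admissible $\delta$.

Section \ref{optimal} contains the proofs of Theorems C and B.

\textit{Sketch of the proof of Theorem C:} We pull the partition back to $\R^n\times\R^5$ by the map $(y',y'')\mapsto y'/|y|$. With five additional variables, the Gaussian measure is sent to a multiple of $\rho^{3/2}dx$. The Gaussian perimeter of the new partition is then at most a multiple of
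\[
\int_\Sigma\sqrt{1-(x\cdot\nu)^2}\,\rho^{3/2}\,d\Hn .
\]
Compared with $P(\Omega)$, this saves a quantity of order $T=\int_\Sigma(x\cdot\nu)^2\rho^{3/2}$. The new cells need not have equal measures. However, the errors $\delta_i$ are the fluxes of a radial vector field through the interfaces, so $|\delta|^2$ is also controlled by $T$. The square of this field is of relative order $1/n$, which compensates the factor $k-1\leq n$ from Section \ref{gauss}. Keeping track of the constants, we find that the saving exceeds the loss for all $k$ and $n$.

\medskip\noindent\textbf{Remark 1.2.} For the metric $\rho^{-1}dx^2$, the functional $P$ is the perimeter associated with the measure $\rho\,dx$. The Bakry-\'Emery curvature of this space equals $4-n$ at the origin, while the constant in (\ref{main}) is that of a Gaussian space of curvature $9\pi/8$. So a Gaussian comparison based on this curvature does not give Theorem C. This remark is not used below.

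\medskip\noindent\textbf{Remark 1.3.} We treat equal masses and symmetric couplings, in the limit $g\to\infty$. We do not prove that the interfaces are exactly flat for finite $g$, and the conjecture in \cite[Remark 1.2]{RL}, which concerns finite $g$, is not addressed.

\section{The sharp interface limit}
\label{sharp}

\subsection*{The surface tension}

For $1<\beta<\infty$ and $s,t\geq0$ let $W_\beta(s,t)=\frac12(s^2+t^2-1)^2+(\beta-1)s^2t^2$. We define
\begin{equation}\label{sigma}
\sigma_\beta=2\inf_\xi\int2\sqrt{W_\beta(\xi)}\,|\xi'|,\qquad \sigma_\infty=2\int_0^1\sqrt2\,(1-t^2)\,dt=\frac{4\sqrt2}3 ,
\end{equation}
where $\xi$ runs over the Lipschitz paths in the closed quadrant that join the diagonal to $(1,0)$. On the two axes $W_\beta$ does not depend on $\beta$, and we denote it there by $W_\infty$.

\begin{lemm}\label{tension}
The function $\beta\mapsto\sigma_\beta$ is positive and continuous on $(1,\infty]$. For $\beta\in(1,\infty]$ and $\tau>0$ there are $t_0>0$ and a Lipschitz function $\zeta\geq0$, with $\zeta=0$ on $(-\infty,-t_0]$ and $\zeta=1$ on $[t_0,\infty)$, such that $\xi(t)=(\zeta(t),\zeta(-t))$ satisfies
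\[
\int_\R|\xi'|^2+W_\beta(\xi)\leq\sigma_\beta+\tau .
\]
If $\beta=\infty$, then $\zeta=0$ on $(-\infty,0]$.
\end{lemm}

\noindent\textbf{Proof.} For $\beta\leq\beta'<\infty$ we have $W_\beta\leq W_{\beta'}\leq\frac{\beta'-1}{\beta-1}W_\beta$, which gives the continuity on $(1,\infty)$. The segment from $(0,0)$ to $(1,0)$ gives $\sigma_\beta\leq\sigma_\infty$. Let $\xi$ be an admissible path and $s=\min|\xi|\in[0,1]$. Its modulus goes from $s$ to $1$, and if $s>0$ its polar angle goes from $\pi/4$ to $0$. Hence
\[
\int2\sqrt{W_\beta(\xi)}\,|\xi'|\geq\max\Big\{\int_s^1\sqrt2\,(1-t^2)\,dt,\ \frac12\sqrt{\beta-1}\,s^3\Big\}.
\]
This shows that $\sigma_\beta>0$ and that $\sigma_\beta\to\sigma_\infty$ as $\beta\to\infty$.

Take now an almost optimal path, or the segment above if $\beta=\infty$. Parametrize it on an interval $[0,t_0]$ so that $|\xi'|^2=W_\beta(\xi)+\tau'$, with $\tau'>0$ small. Then
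\[
\int_0^{t_0}|\xi'|^2+W_\beta(\xi)\leq\int2\sqrt{W_\beta(\xi)+\tau'}\,|\xi'|\leq\frac{\sigma_\beta+\tau}2 .
\]
We set $\zeta(t)=\xi_1(t)$ and $\zeta(-t)=\xi_2(t)$ for $0\leq t\leq t_0$, and extend $\zeta$ by constants. \qed

\subsection*{Estimates on the energy}

In the next two propositions $\eps=\eps^m\to0$ and $\beta^m\to\beta\in(1,\infty]$. We write $\F_m=\F_{\eps^m,\beta^m}$, and we call $w$ admissible if $w_i\geq0$ and $\int w_i^2=Z_1/k$ for all $i$.

\begin{prop}\label{lower}
Let $w^m$ be admissible, with $\F_m(w^m)$ bounded. There is a balanced partition $\Omega$ such that, along a subsequence, $w_i^m\to\sqrt\rho\,\one_{\Omega_i}$ in $L^2(\R^n)$ and $\liminf\F_m(w^m)\geq\sigma_\beta P_\omega(\Omega)$.
\end{prop}

\noindent\textbf{Proof.} Fix $\beta'\in(1,\beta)$. For $z\in[0,\infty)^k$ let
\[
W(z)=\frac12(|z|^2-1)^2+(\beta'-1)\sum_{i<j}z_i^2z_j^2,\qquad \hat z_i=\Big(z_i,\big(\textstyle\sum_{j\neq i}z_j^2\big)^{1/2}\Big).
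\]
The zeros of $W$ are the vectors $e_1,\dots,e_k$ of the canonical basis. The map $z\mapsto\hat z_i$ is $1$-Lipschitz, and $W_{\beta'}(\hat z_i)\leq W(z)$. Let $\psi_i(z)$ be the minimum of $\sigma_{\beta'}/2$ and of the distance from $\hat z_i$ to $\{s\leq t\}$ for the length element $2\sqrt{W_{\beta'}}\,|d\xi|$. Then $\psi_i(e_i)=\sigma_{\beta'}/2$ and $\psi_i(e_j)=0$ for $j\neq i$. Also $\psi_i(z)>0$ implies $z_i^2>|z|^2/2$, so at most one $\psi_i$ is positive at each point.

Set $z^m=w^m/\sqrt\rho$ in $B$. The chain rule, applied on almost every line, gives
\[
\sum_i|\omega\nabla(\psi_i(z^m))|\leq2\sqrt{W(z^m)}\,|\omega\nabla z^m|\qquad\text{a.e. in }B .
\]
Let $r,\tau\in(0,1)$. In the ball $B_r$ we have $|\omega\nabla w^m|^2\geq(1-\tau)\rho|\omega\nabla z^m|^2-C_{r,\tau}|w^m|^2$. For $m$ large we have $\beta^m\geq\beta'$, and so
\begin{align}
\F_m(w^m)&\geq\int_{B_r}\Big\{(1-\tau)\eps\rho|\omega\nabla z^m|^2+\frac{\rho^2}\eps W(z^m)\Big\}-C_{r,\tau}Z_1\eps\nonumber\\
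&\geq\sqrt{1-\tau}\sum_i\int_{B_r}\rho^{3/2}|\omega\nabla(\psi_i(z^m))|-C_{r,\tau}Z_1\eps .\label{mm}
\end{align}
Thus the functions $\psi_i(z^m)$ are bounded in $BV_{loc}(B)$. Along a subsequence they converge a.e., and $W(z^m)\to0$ a.e. Since the $\psi_i$ separate the zeros of $W$, we get $z^m\to\sum_ie_i\one_{\Omega_i}$ a.e., for some partition $\Omega$.

The energy bound gives $|w^m|^2\to\rho$ in $L^2(B)$. As $\int_{\R^n}|w^m|^2=Z_1$, it follows that $|w^m|^2\to\rho^+$ in $L^1(\R^n)$. Since $(w_i^m)^2\leq|w^m|^2$, dominated convergence yields $(w^m_i)^2\to\rho\one_{\Omega_i}$ in $L^1(\R^n)$. This proves the $L^2$ convergence and shows that $\Omega$ is balanced.

Up to an $\Hn$-null set, $\partial^*\Omega_i\cap B$ is the disjoint union of the $\Sigma_{ij}$, $j\neq i$, and the normals of $\Omega_i$ and $\Omega_j$ are opposite on $\Sigma_{ij}$ (see \cite[Section 4.4]{AFP}). By lower semicontinuity, (\ref{mm}) then gives
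\[
\liminf\F_m(w^m)\geq\sqrt{1-\tau}\,\sigma_{\beta'}\int_{\Sigma\cap B_r}\rho^{3/2}|\omega\nu|\,d\Hn .
\]
This holds along the same subsequence for all $r$, $\tau$ and $\beta'$. We let $r\to1$, $\tau\to0$ and $\beta'\to\beta$, and use Lemma \ref{tension}. \qed

\begin{prop}\label{upper}
Assume (\ref{range}) and let $S$ be a simplex partition. There are admissible $w^m$ with $\limsup\F_m(w^m)\leq\sigma_\beta P(S)$.
\end{prop}

\noindent\textbf{Proof.} Since $P$ is invariant under rotations, we may take $a_i\in\R^d$, with $|a_i-a_j|=1$ for $i\neq j$. Fix $\tau>0$, and let $\zeta$, $\xi$, $t_0$ be given by Lemma \ref{tension}. Define
\[
s_i(x)=x\cdot a_i-\max_{j\neq i}x\cdot a_j,\qquad h=\max\{\sqrt{\rho^+},\tau\},\qquad \chi=\min\{\sqrt{\rho^+},\eps^{-1/3}\rho^+\},
\]
\[
w^m_i=c_m\,\chi\,\zeta(hs_i/\eps).
\]
Every permutation of the $a_i$ is induced by an orthogonal map, so the $k$ masses are equal. We choose the constant $c_m$ so that they equal $Z_1/k$. If $\beta=\infty$, then $w_i^mw_j^m=0$ for $i\neq j$. In what follows the error terms may depend on $\tau$.

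The function $\chi$ differs from $\sqrt\rho$ in $B$ only where $\rho<\eps^{2/3}$. We have
\[
\eps\int|\nabla\chi|^2=O(\eps|\ln\eps|),\qquad \frac1\eps\int_{B\cap\{\rho<\eps^{2/3}\}}\rho^2=O(\eps).
\]
Consider the numbers $x\cdot a_l$ that lie within $t_0\eps/h$ of the largest one. Where there is only one, $w^m=c_m\chi e_i$. The set of points of $B$ where there are at least two has measure $O(\eps)$. Hence $c_m=1+O(\eps)$, and the first region contributes $o(1)$ to the energy. The set where there are at least three has measure $O(\eps^2)$, and also contributes $o(1)$.

Where there are exactly two, with indices $i$ and $j$, the other components vanish and
\[
(w^m_i,w^m_j)=c_m\chi\,\xi\big(h\,x\cdot(a_i-a_j)/\eps\big).
\]
There $|\omega\nabla(h\,x\cdot(a_i-a_j))|=h+O(\eps)$, because $a_i-a_j$ is a unit vector of $\R^d$. Integrating in the direction $a_i-a_j$, and writing $\Sigma$ for the interfaces of $S$, we obtain
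\[
\limsup\F_m(w^m)\leq\int_\Sigma\Big\{\rho h\int_\R|\xi'|^2+\frac{\rho^2}h\int_\R W_\beta(\xi)\Big\}d\Hn\leq(\sigma_\beta+\tau)\int_\Sigma h^3\,d\Hn .
\]
The right hand side tends to $\sigma_\beta P(S)$ as $\tau\to0$, and a diagonal argument concludes the proof. \qed

\medskip\noindent\textbf{Proof of Theorem A.} By (\ref{split}), the rescaled moduli of a ground state minimize $\F_m$ among admissible functions. Proposition \ref{upper} gives the last inequality in (ii). In particular the energies are bounded for $m$ large, and Proposition \ref{lower} gives the remaining assertions. \qed

\section{Properties of Gaussian partitions}
\label{gauss}

Let $\gamma$ be the standard Gaussian measure on $\R^N$. The Gaussian perimeter $P_\gamma(E)$ of a set of locally finite perimeter is the integral of the Gaussian density over $\partial^*E$. For a partition $C=(C_1,\dots,C_k)$ of $\R^N$ we set $P_\gamma(C)=\frac12\sum_iP_\gamma(C_i)$. A \emph{simplicial cluster} is the partition of $\R^N$ into the Voronoi cells of $k$ equidistant points. We use the following result, \cite[Theorems 1.1 and 1.2]{MN1}.

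\begin{theo}\label{MN}\textbf{(Milman-Neeman)}
Let $2\leq k\leq N+1$, and let $v_1,\dots,v_k$ be positive numbers with sum $1$. Among the partitions of $\R^N$ with $\gamma(C_i)=v_i$ for all $i$, the minimum of $P_\gamma$ is attained by a simplicial cluster. Up to null sets, every minimizer is a simplicial cluster.
\end{theo}

Let $\varphi$ and $\Phi$ be the density and the distribution function of a standard Gaussian variable. For real $m\geq1$ and $0<v\leq1$ we define
\[
b(m)=m\int_\R z\,\varphi\,\Phi^{m-1}dz,\qquad f(v)=v\,b(1/v)=\int_\R z\,\varphi\,\Phi^{1/v-1}dz .
\]
For an integer $m$, $b(m)$ is the expected maximum that appears in Theorem B. Integration by parts gives
\begin{equation}\label{bforms}
b(m)=\int_\R(\one_{z>0}-\Phi^m)\,dz=m(m-1)\int_\R\varphi^2\Phi^{m-2}dz .
\end{equation}

\subsection*{A lower bound for the perimeter}

The minimal value in Theorem \ref{MN} is an implicit function of all the $v_i$. We replace it by a sum of functions of one variable, with no loss at equal measures.

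\begin{prop}\label{profile}
Let $2\leq k\leq N+1$, and let $C$ be a partition of $\R^N$ with $v_i=\gamma(C_i)>0$. Then
\begin{equation}\label{twobounds}
\sqrt2\,P_\gamma(C)\geq\sum_if(v_i)\qquad\text{and}\qquad P_\gamma(C_i)\geq f(v_i).
\end{equation}
A simplicial cluster with equal measures has the form $C_i=\{y\cdot a_i>y\cdot a_j\text{ for all }j\neq i\}$ with equidistant points $a_i$, and it satisfies $\sqrt2\,P_\gamma(C)=b(k)$.
\end{prop}

\noindent\textbf{Proof.} For the first inequality we may assume, by Theorem \ref{MN}, that $C$ is a simplicial cluster. Then $C_i$ is the set where $y\cdot a_i+t_i$ is the largest of the numbers $y\cdot a_j+t_j$, for some $t\in\R^k$ and some points with $|a_i-a_j|=\sqrt2$. The outer normal of $C_i$ on its interface with $C_j$ is $(a_j-a_i)/\sqrt2$. The divergence theorem gives
\[
\sqrt2\,P_\gamma(C)=\sum_i\int_{C_i}y\cdot a_i\,d\gamma=\int\max_i(y\cdot a_i+t_i)\,d\gamma-v\cdot t .
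\]
Let $X_1,\dots,X_k$ be independent standard Gaussian variables. Under $\gamma$, the differences $y\cdot(a_i-a_j)$ have the same joint law as the $X_i-X_j$. Therefore
\begin{equation}\label{maxform}
\sqrt2\,P_\gamma(C)=\Ex\max_i(X_i+t_i)-v\cdot t\geq\Ex X_J
\end{equation}
for every random index $J$ with law $v$.

We choose $J$ by the classical exponential race, that is, as the index that maximizes $\Phi(X_i)^{1/v_i}$. Since $\mathbb P(\Phi(X_j)^{1/v_j}\leq s)=s^{v_j}$ for $0\leq s\leq1$,
\[
\mathbb P(J=i\,|\,X_i=z)=\prod_{j\neq i}\Phi(z)^{v_j/v_i}=\Phi(z)^{1/v_i-1}.
\]
Hence $\mathbb P(J=i)=v_i$ and $\Ex X_J=\sum_if(v_i)$. This proves the first inequality.

The case $k=2$ of Theorem \ref{MN} is the Gaussian isoperimetric inequality $P_\gamma(C_i)\geq\varphi(\Phi^{-1}(v_i))$. The right hand side is the maximum of $\int zh\varphi$ over the functions $0\leq h\leq1$ with $\int h\varphi=v_i$. The choice $h=\Phi^{1/v_i-1}$ gives the second inequality.

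Finally, if $t_i>t_j$, exchanging $X_i$ and $X_j$ shows that $v_i>v_j$. For equal measures all the $t_i$ are thus equal, and the identity in (\ref{maxform}) gives $\sqrt2\,P_\gamma(C)=b(k)$. \qed

\subsection*{The loss due to unequal measures}

\begin{lemm}\label{flemma}
Let $k\geq2$, and let $v_i=1/k+\delta_i$ be positive numbers with sum $1$. Then
\begin{equation}\label{quad}
\sum_if(v_i)\geq b(k)-\frac{3\pi}8\,\frac{k-1}{b(k)}\,|\delta|^2 .
\end{equation}
Moreover, $\Phi(b(k))\geq1-1/k$, and if $k\geq3$,
\begin{equation}\label{fupper}
f(v_i)\leq b(k)\,(1/k+|\delta_i|).
\end{equation}
\end{lemm}

\noindent\textbf{Proof.} \textit{Step 1: estimates on $\Phi$.} Let
\[
L=-\ln\Phi,\qquad\lambda=\varphi/\Phi,\qquad M(z)=z+\lambda(z).
\]
Then $L'=-\lambda$ and $\lambda'=-\lambda M$. Let $Y$ have the law of $z-X_1$ conditioned on $X_1<z$. Its mean is $M>0$ and its variance is $1-\lambda M=M'$. The function $s\mapsto\mathbb P(Y>s)=\Phi(z-s)/\Phi(z)$ is log-concave on $[0,\infty)$ and equals $1$ at $0$. Thus $\mathbb P(Y>s+t)\leq\mathbb P(Y>s)\,\mathbb P(Y>t)$. Integrating over $s,t>0$ gives $\Ex Y^2\leq2M^2$, that is
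\[
0\leq M'\leq M^2 .
\]
These bounds are due to Sampford \cite{Sa}. Now $(\lambda/M)'=-\lambda(1+M'/M^2)$, and both $\lambda/M$ and $L$ vanish at $+\infty$. It follows that $L\leq\lambda/M\leq2L$.

Since $L$ is a decreasing bijection from $\R$ to $(0,\infty)$, we can write $L/\lambda=U(L)$. Then
\begin{equation}\label{U}
\frac{d\ln U}{d\ln L}=1-\frac{LM}\lambda\in\Big[0,\frac12\Big].
\end{equation}

\textit{Step 2: the second derivative of $b$.} Let $\kappa(m)=-m^2b''(m)=m^2\int L^2e^{-mL}dz>0$. The change of variable $s=mL(z)$ and (\ref{bforms}) give
\[
\kappa(m)=\int_0^\infty U(s/m)\,se^{-s}ds,\qquad b(m)=\frac{m-1}m\int_0^\infty\frac1{U(s/m)}\,se^{-s}ds .
\]
By (\ref{U}), $\kappa(m)$ is nonincreasing and $m\kappa(m)$ is nondecreasing. For $s\geq t$, (\ref{U}) also shows that the ratio $\varrho=U(s/m)/U(t/m)$ lies in $[1,\sqrt{s/t}]$. Hence $\varrho+1/\varrho\leq\sqrt{s/t}+\sqrt{t/s}$ for all $s,t>0$. Writing the product of the two integrals as a symmetric double integral, we obtain
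\begin{equation}\label{kappab}
\kappa(m)\,b(m)\leq\frac{m-1}m\,\Gamma(5/2)\,\Gamma(3/2)=\frac{3\pi}8\,\frac{m-1}m .
\end{equation}

\textit{Step 3: proof of (\ref{quad}).} We have $f''(v)=-\kappa(1/v)/v$. By Step 2, $|f''(v)|\leq k\kappa(k)$ for $v\geq1/k$, and $|f''(v)|\leq\kappa(k)/v$ for $v\leq1/k$. If $v_i\leq s\leq1/k$, then $(s-v_i)/s\leq k|\delta_i|$. Taylor's formula with integral remainder therefore gives, for both signs of $\delta_i$,
\[
f(v_i)\geq f(1/k)+f'(1/k)\,\delta_i-k\kappa(k)\,\delta_i^2 .
\]
We sum over $i$ and use $\sum\delta_i=0$, $kf(1/k)=b(k)$ and (\ref{kappab}).

\textit{Step 4: the other assertions.} The function $L$ is convex, and $L(\max_iX_i)$ is an exponential variable with mean $1/k$. Jensen's inequality gives $L(b(k))\leq1/k$, so $\Phi(b(k))\geq1-1/k$.

By (\ref{bforms}), $f(1/2)=\int\varphi^2=2\int\varphi^2\Phi=f(1/3)$. As $f$ is concave, it is nondecreasing on $(0,1/3]$. This gives (\ref{fupper}) when $v_i\leq1/k$. When $v_i\geq1/k$, we have $f(v_i)\leq v_i\,b(k)$ because $b$ is increasing. \qed

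\section{The optimal partition}
\label{optimal}

In this section $2\leq k\leq n+1$ and $b=b(k)$. We use the constants
\[
\alpha=\frac{3\sqrt{2\pi}}4>\frac{15}8,\qquad \ell=\frac{\Gamma(n/2+2)}{\sqrt2\,\Gamma(n/2+5/2)},\qquad\theta=\frac{Z_{3/2}}{Z_1}=\alpha\ell\in(0,1).
\]
The number $\ell$ is the mean of $1/|y|$ for the Gaussian measure on $\R^{n+5}$. Its inverse is the mean of $|y|$ for the Gaussian measure on $\R^{n+4}$, so
\begin{equation}\label{ell}
1/\ell\leq\sqrt{n+4}.
\end{equation}
We measure the interfaces with
\[
dA=\frac{\ell}{Z_{3/2}}\,\rho^{3/2}\,d\Hn=\frac1{\alpha Z_1}\,\rho^{3/2}\,d\Hn .
\]
For a partition $\Omega$ with $P(\Omega)<\infty$ we set
\[
A_{ij}=\int_{\Sigma_{ij}}dA,\qquad p_i=\sum_{j\neq i}A_{ij},\qquad A=\sum_{i<j}A_{ij}=\frac{P(\Omega)}{\alpha Z_1},\qquad T=\int_\Sigma(x\cdot\nu)^2dA .
\]
Note that $\sum_ip_i=2A$ and $T\leq A$. With this notation, (\ref{main}) reads
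\begin{equation}\label{goal}
A\geq\frac b{\sqrt2}+\frac T{50}.
\end{equation}

For $y=(y',y'')\in\R^n\times\R^5$ with $y''\neq0$, let $\Pi(y)=y'/|y|\in B$. We associate with $\Omega$ the partition $\tilde\Omega$ of $\R^{n+5}$ given by $\tilde\Omega_i=\Pi^{-1}(\Omega_i)$.

\begin{lemm}\label{lift}
We have
\[
\gamma(\tilde\Omega_i)=\frac1{Z_{3/2}}\int_{\Omega_i}\rho^{3/2},\qquad P_\gamma(\tilde\Omega_i)\leq p_i,\qquad P_\gamma(\tilde\Omega)\leq A-\frac T2 .
\]
For a simplex partition, $A=b/\sqrt2$.
\end{lemm}

\noindent\textbf{Proof.} Under $\gamma$, the direction $y/|y|$ is uniform on the sphere and independent of $|y|$. Its first $n$ coordinates have a density proportional to $(1-|x|^2)^{(5-2)/2}=\rho^{3/2}$. This is the first assertion.

If $\psi$ is smooth in $B$ and $x=\Pi(y)$, then $|y|^2|\nabla(\psi\circ\Pi)(y)|^2=|\nabla\psi(x)|^2-(x\cdot\nabla\psi(x))^2$. By independence, for $r<1$,
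\[
\int_{\Pi^{-1}(B_r)}|\nabla(\psi\circ\Pi)|\,d\gamma=\frac\ell{Z_{3/2}}\int_{B_r}\sqrt{|\nabla\psi|^2-(x\cdot\nabla\psi)^2}\ \rho^{3/2}dx .
\]
We apply this to mollifications of $\one_{\Omega_i}$. On the left we use lower semicontinuity. On the right we use Jensen's inequality, the integrand being continuous in $x$ and a norm in $\nabla\psi$. Letting $r\to1$, we bound the Gaussian perimeter of $\tilde\Omega_i$ in $\{y''\neq0\}$. The subspace $\{y''=0\}$ has codimension $5$, so it is removable for sets of finite perimeter. Therefore
\[
P_\gamma(\tilde\Omega_i)\leq\int_{\partial^*\Omega_i\cap B}\sqrt{1-(x\cdot\nu)^2}\,dA .
\]
The two inequalities follow, since $\sqrt{1-t}\leq1-t/2$.

Finally, integrating $\rho$ in $x_1$ gives $\int_{B\cap\{x_1=0\}}\rho^{3/2}d\Hn=\frac34Z_1$. The section of $B$ by a hyperplane through $0$ has thus measure $3/(4\alpha)=1/\sqrt{2\pi}$ for $dA$, which is the Gaussian area of such a hyperplane. By invariance under rotations, the two measures agree on every cone with vertex $0$ in the hyperplane. For a simplex partition we get $A=P_\gamma(\tilde S)$. Since $\tilde S$ is a simplicial cluster with equal measures, Proposition \ref{profile} gives $A=b/\sqrt2$. \qed

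\medskip
We next estimate how far $\tilde\Omega$ is from having equal measures.

\begin{lemm}\label{defect}
Let $\Omega$ be balanced, $\delta_i=\gamma(\tilde\Omega_i)-1/k$, and
\[
\Lambda=\max_{i\neq j}\,(p_i+p_j),\qquad q_n=\frac{\sqrt{n+4}-15/8}n .
\]
Then
\begin{align}
|\delta|^2&\leq q_n^2\,\Lambda\,T,\label{flux}\\
k|\delta|^2&\leq\frac{32}{9\pi}-1<0.132 .\label{chi}
\end{align}
\end{lemm}

\noindent\textbf{Proof.} \textit{Proof of (\ref{flux}):} Regarding $\rho$ as a function of the radius, let
\[
H(r)=\int_0^r\big(\rho(t)^{3/2}-\theta\rho(t)\big)t^{n-1}dt .
\]
By the definition of $\theta$, $H(1)=0$. The integrand is first positive and then negative, so $H\geq0$. We claim that
\begin{equation}\label{H}
H(r)\leq\frac{1-\theta}n\,r^n\rho^{3/2}.
\end{equation}
The right hand side minus the left hand side vanishes at $r=0$ and at $r=1$. With $s=\sqrt\rho$, its derivative is
\[
r^{n-1}s(1-s)\Big[\theta s-\frac{3(1-\theta)}n(1+s)\Big].
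\]
The bracket is affine in $s$ and negative at $s=0$. So the derivative changes sign at most once, and it is negative near $r=1$. The difference therefore increases and then decreases, which proves (\ref{H}).

The vector field $F(x)=x\,|x|^{-n}H(|x|)/Z_{3/2}$ is smooth in $B$, and
\[
\operatorname{div}F=\frac{\rho^{3/2}}{Z_{3/2}}-\frac\rho{Z_1}.
\]
By (\ref{ell}), $(1-\theta)/(n\ell)=(1/\ell-\alpha)/n\leq q_n$. Hence (\ref{H}) gives
\[
|F\cdot\nu|\,d\Hn\leq q_n\,|x\cdot\nu|\,dA .
\]
Let $\nu_i$ be the outer normal of $\Omega_i$. Since $\Omega$ is balanced,
\[
\delta_i=\int_{\Omega_i}\operatorname{div}F=\sum_{j\neq i}\int_{\Sigma_{ij}}F\cdot\nu_i\,d\Hn .
\]
The integration by parts is justified by a cutoff near $\partial B$, because $|F|\leq C\rho^{3/2}$ and $P(\Omega)<\infty$. We multiply by $\delta_i$, sum over $i$ and use the Cauchy-Schwarz inequality:
\begin{equation}\label{cs}
|\delta|^2=\sum_{i<j}(\delta_i-\delta_j)\int_{\Sigma_{ij}}F\cdot\nu_i\,d\Hn\leq q_n\Big(\sum_{i<j}A_{ij}(\delta_i-\delta_j)^2\Big)^{1/2}T^{1/2}.
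\end{equation}

The largest eigenvalue $\mu$ of the quadratic form $\sum_{i<j}A_{ij}(z_i-z_j)^2$ is at most $\Lambda$. This is the bound of Anderson and Morley \cite{AM}, and we recall a proof. If $\mu>0$, an eigenvector $z$ is not constant. Let $z_i$ and $z_j$ be its largest and smallest entries. Then
\[
\mu(z_i-z_j)=\sum_{l\neq i}A_{il}(z_i-z_l)+\sum_{l\neq j}A_{jl}(z_l-z_j)\leq(p_i+p_j)(z_i-z_j).
\]
Inserting $\mu\leq\Lambda$ in (\ref{cs}) gives (\ref{flux}).

\textit{Proof of (\ref{chi}):} For the probability measure $\rho\,dx/Z_1$, the function $\sqrt\rho/\theta$ has mean $1$. Its average over $\Omega_i$, a set of measure $1/k$, is $1+k\delta_i$. By Jensen's inequality, $k|\delta|^2$ is at most its variance. By (\ref{ell}), this variance is
\[
\frac{Z_2}{\theta^2Z_1}-1=\frac4{(n+4)\alpha^2\ell^2}-1\leq\frac4{\alpha^2}-1=\frac{32}{9\pi}-1 .
\]
This completes the proof. \qed

\medskip\noindent\textbf{Proof of Theorem C(i).} We may assume that $P(\Omega)<\infty$. Since $T\leq A$, inequality (\ref{goal}) is clear when $\frac{49}{50}A\geq b/\sqrt2$. So we assume that
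\begin{equation}\label{apriori}
\sqrt2\,A\leq\frac{50}{49}\,b .
\end{equation}

\textit{Step 1: comparison with Gaussian space.} Let $v_i=\gamma(\tilde\Omega_i)=1/k+\delta_i>0$. Lemma \ref{lift}, Proposition \ref{profile} and (\ref{quad}) give
\[
\sqrt2\Big(A-\frac T2\Big)\geq\sum_if(v_i)\geq b-\frac{3\pi}8\,\frac{k-1}b\,|\delta|^2 .
\]
Using (\ref{flux}), we deduce that
\begin{equation}\label{key}
A-\frac b{\sqrt2}\geq(1-\eta)\,\frac T2,\qquad\text{where}\quad\eta=\frac{3\pi}4\,(k-1)q_n^2\,\frac\Lambda{\sqrt2\,b}.
\end{equation}
It is thus enough to prove that $\eta\leq24/25$.

\textit{Step 2: estimate of $(k-1)q_n^2$.} For $m\geq1$ let $Q_m=mq_m^2$ and $s=\sqrt{m+4}$. Then
\[
q_m=\frac1{s+2}+\frac1{8m},\qquad\sqrt{Q_m}=\frac{s-15/8}{\sqrt{s^2-4}}.
\]
The first formula shows that $q_m$ decreases. The derivative of the second expression has the sign of $15s/8-4$, which is positive for $s\geq\sqrt5$. So $Q_m$ increases, and its limit is $1$. Since $n\geq k-1$,
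\begin{equation}\label{Q}
(k-1)q_n^2\leq Q_{k-1}<1,\qquad Q_{12}=\frac{(17/8)^2}{12}<0.377,\qquad Q_{96}=\frac{(65/8)^2}{96}<0.688 .
\end{equation}

\textit{Step 3: estimate of $\Lambda$.} We always have $\Lambda\leq2A$, so (\ref{apriori}) gives
\begin{equation}\label{crude}
\frac\Lambda{\sqrt2\,b}\leq\frac{50}{49}<1.021 .
\end{equation}
For large $k$ we need to use that two cells cannot carry all the perimeter. Let $k\geq3$ and $\Lambda=p_i+p_j$. By Lemma \ref{lift} and (\ref{twobounds}), $p_l\geq f(v_l)$ for every $l$. Hence
\[
\Lambda=2A-\sum_{l\neq i,j}p_l\leq2A-\sum_{l=1}^kf(v_l)+f(v_i)+f(v_j).
\]
By (\ref{quad}), (\ref{fupper}) and (\ref{chi}),
\[
\sum_{l=1}^kf(v_l)\geq b-\frac{0.156}b,\qquad f(v_i)+f(v_j)\leq b\Big(\frac2k+\sqrt2\,|\delta|\Big)\leq b\Big(\frac2k+\sqrt{\frac{0.264}k}\Big).
\]
Since $50/49-1/\sqrt2<0.314$, we obtain
\begin{equation}\label{fine}
\frac\Lambda{\sqrt2\,b}\leq0.314+\frac1{\sqrt2}\Big(\frac2k+\sqrt{\frac{0.264}k}+\frac{0.156}{b^2}\Big).
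\end{equation}

\textit{Step 4: conclusion.} We have $\Phi(1.4)<0.92<13/14$ and $\Phi(2)<0.98<97/98$. By Lemma \ref{flemma}, $b>1.4$ for $k\geq14$ and $b>2$ for $k\geq98$. The parenthesis in (\ref{fine}) is therefore less than $0.36$ for $k\geq14$, and less than $0.112$ for $k\geq98$. We use (\ref{crude}) for $k\leq13$ and (\ref{fine}) for $k\geq14$. Together with (\ref{Q}) and $3\pi/4<2.357$, this gives the following upper bounds:
\[
\begin{array}{c|c|c|c}
 & (k-1)q_n^2 & \Lambda/(\sqrt2\,b) & \eta\\ \hline
2\leq k\leq13 & 0.377 & 1.021 & 0.908\\
14\leq k\leq97 & 0.688 & 0.570 & 0.925\\
k\geq98 & 1 & 0.394 & 0.929
\end{array}
\]
In each case $\eta<24/25$, and (\ref{key}) implies (\ref{goal}). \qed

\medskip\noindent\textbf{Proof of Theorem C(ii).} By Lemma \ref{lift}, simplex partitions satisfy $A=b/\sqrt2$, which is the stated value of $P$.

Conversely, let $\Omega$ be balanced with $A=b/\sqrt2$. Then $T=0$ by (\ref{goal}), and $\delta=0$ by (\ref{flux}). So $\tilde\Omega$ has equal measures and $P_\gamma(\tilde\Omega)\leq b/\sqrt2$. By Proposition \ref{profile} it is a minimizer of the Gaussian problem. By Theorem \ref{MN} and Proposition \ref{profile} again, up to null sets,
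\[
\tilde\Omega_i=\{y\in\R^{n+5}\,;\ y\cdot a_i>y\cdot a_j\ \text{ for all } j\neq i\}
\]
for some equidistant points $a_i$. Subtracting their mean, we may assume that $\sum a_i=0$.

Each $\tilde\Omega_i$ is invariant under $(y',y'')\mapsto(y',-y'')$. This map must then fix the oriented normal $a_i-a_j$ of each interface. Hence all the $a_i$ lie in $\R^n\times\{0\}$, and $\Omega$ is the simplex partition (\ref{simplex}). \qed

\medskip
It remains to return to the condensates.

\medskip\noindent\textbf{Proof of Theorem B.} Let $\Omega$ be the partition given by Theorem A. Since $|\omega\nu|\geq1$ and $\sigma_\beta>0$, Theorems A and C give
\[
P(S)\leq P(\Omega)\leq P_\omega(\Omega)\leq P(S)
\]
for any simplex partition $S$. By Theorem C(ii), $\Omega$ is a simplex partition. The equality $P(\Omega)=P_\omega(\Omega)$ means that $|\omega\nu|=1$ on each interface, so $a_i-a_j\in\R^d$ for all $i,j$. As $\sum a_i=0$, the vertices lie in $\R^d$.

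All the inequalities in Theorem A(ii) are now equalities. This applies to a subsequence of every subsequence, so
\[
\F_{\eps^m,\beta^m}(w^m)\to\frac{3\sqrt\pi}4\,b(k)\,Z_1\,\sigma_\beta .
\]
Inserting this in (\ref{split}) gives (\ref{expansion}). \qed

\medskip\noindent\textbf{Proof of Corollary 1.1.} Otherwise there are ground states with $g^m\to\infty$ and $\beta^m\to\beta\in[\beta_0,\infty]$ that violate one of the two assertions. By Theorem B we may assume that $w_i^m\to\sqrt\rho\,\one_{S_i}$ in $L^2$. These limits are not radial, so $w_i^m$ is not radial for $m$ large.

Suppose now that $k=n+1$ and that $w^m$ is invariant under $e^{tJ_m}$ for all $t$, with $J_m$ skew-symmetric of norm one. Along a subsequence $J_m\to J\neq0$, and each $S_i$ is invariant under $e^{tJ}$. Then $e^{tJ}$ fixes the normals $a_i-a_j$, which span $\R^n$. This gives $J=0$, a contradiction. \qed

\end{document}
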